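\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}

\title{Canonical Transformations between Bateman and Doubled Caldirola--Kanai Systems for a Self-Interacting Scalar Field on a Dynamical FLRW Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
The Bateman and doubled Caldirola--Kanai (CK) descriptions of a homogeneous scalar field are known to be canonically related when the field is free and the Friedmann--Lema\^itre--Robertson--Walker (FLRW) background is prescribed. Both restrictions are removed here. A canonical map that depends only on the instantaneous state of an arbitrary background is first shown to exist only for potentials of degree at most two. The Friedmann constraint is then imposed, and the map is required to be covariant under constant rescalings of the scale factor. For a smooth positive potential with nondegenerate critical points, a global map of this kind exists if and only if there is at most one critical point and no resonant term survives there. The map extends to the gravitational phase space, where it matches both constraints and both lapse functions. Its boundary function is explicit, and the map is obtained in closed form for exponential potentials. At a minimum with mass $m$ and Hubble rate $H_*$, an obstruction is possible only for $m^2/H_*^2=9(n-1)/n^2$ with integer $n\geq3$. For a free field with a positive cosmological constant, backreaction produces it exactly when $n$ is even. For a minimum at zero energy, the equivalence holds away from sets of codimension two, and no global map exists. All results concern classical homogeneous fields in a spatially flat expanding universe.
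\end{abstract}

\section{Introduction}

A damped equation can be given an action principle in two classical ways. Bateman adjoined a multiplier that obeys the adjoint equation~\cite{Bateman}, whereas Caldirola and Kanai placed a time-dependent factor in front of a conservative Lagrangian~\cite{Caldirola,Kanai}. The two phase spaces have the same dimension once the Caldirola--Kanai (CK) system is doubled, and it can then be asked whether a canonical transformation connects them.

For the linear oscillator the answer is known. Guerrero et al.~\cite{Guerrero} and Cariglia et al.~\cite{Cariglia} gave phase-space transformations between the Bateman Hamiltonian and a difference of two CK Hamiltonians, and Schuch et al.~\cite{Schuch} connected the descriptions through expanding coordinates. The closest earlier work is that of Kaewkhao and Phantusen~\cite{KP}, who found a linear point transformation for a homogeneous massive scalar field on a prescribed Friedmann--Lema\^itre--Robertson--Walker (FLRW) background. Their map requires a quadratic potential and leaves out the gravitational phase space. Differences of two nonlinear actions also occur in the formalisms of Keldysh~\cite{Keldysh} and Galley~\cite{Galley}. Aykroyd et al.~\cite{Aykroyd} developed the Hamiltonian version, together with a linear formulation that describes the same physical motion. The present problem concerns the complete doubled phase spaces, including the trajectories on which the auxiliary variables are nonzero.

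Several established ideas enter the construction. The logarithm of the scale factor can serve as time~\cite{Misner}, and the field and its velocity form a closed dynamical system in a flat universe~\cite{RemmenCarroll}. The identification of a pair of phase-space points with their midpoint and difference goes back to Poincar\'e~\cite{Weinstein}. Local linearization is governed by the theorems of Poincar\'e, Dulac, Sternberg, and Chen~\cite{Arnold,Sternberg,Chen}, and its extension to a basin of attraction is treated by Lan and Mezi\'c~\cite{LanMezic} and by Kvalheim and Revzen~\cite{KvalheimRevzen}. The resonances met below are the de Sitter counterparts of the logarithmic branches found in anti-de Sitter gravity by Henneaux et al.~\cite{Henneaux}.

This work determines when the correspondence survives self-interaction and backreaction. Some restriction on the map is needed for this question to have content, since two complete Hamiltonian flows on $\R^4$ can always be identified through their data at a chosen reference time. In a flat universe the normalization of the scale factor $a$ is unobservable, so the map is required to commute with constant rescalings of $a$. The transformation of Ref.~\cite{KP} has this property. The principal result is a necessary and sufficient condition. \emph{For a smooth positive potential with nondegenerate critical points, coupled to gravity, a global scale-covariant canonical map between the two doubled systems exists exactly when the potential has no critical point, or has a single critical point at which the equations of motion are formally linearizable.} The same statement holds on a prescribed de Sitter background.

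The prescribed background is treated first, and the form of the earlier map is shown to be incompatible with any self-interaction. The gravitating systems are then defined, and global coordinates are constructed in which the scalar-field flow is affine. These coordinates give the canonical map and its extension to the constrained phase space. The obstruction is evaluated at a minimum, and the free massive field with backreaction is settled both with and without a positive cosmological constant. Throughout, $8\pi G=1$, actions are taken per unit comoving volume, and smooth means $C^\infty$.

\section{Bateman and Doubled CK Systems on a Prescribed Background}
\label{sec:prescribed}

\subsection{Lagrangians for a General Potential}

In this section a dot denotes $d/dt$, and $H=\dot a/a$. The Bateman Lagrangian for the equation $\ddot\phi+3H\dot\phi+V'(\phi)=0$ is~\cite{KP}
\begin{equation}
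L_B=\dot\phi\dot\chi-\tfrac32H(\chi\dot\phi-\phi\dot\chi)+\tfrac32\dot H\phi\chi-\chi V'(\phi).
\end{equation}
The substitution $\chi=a^3\eta$ gives
\begin{equation}
L_B=a^3\big[\dot\phi\dot\eta-\eta V'(\phi)\big]+\frac{d}{dt}\Big(\tfrac32Ha^3\phi\eta\Big).
\label{LB}
\end{equation}
The amplified CK sector of Ref.~\cite{KP} simplifies in the same way. If its coordinate is written as $\chi_2=a^3\phi_2$, then
\begin{equation}
\tfrac12a^{-3}\big[\dot\chi_2^2-(m^2-3\dot H)\chi_2^2\big]=\tfrac12a^3\big[\dot\phi_2^2-m^2\phi_2^2\big]+\frac{d}{dt}\Big(\tfrac32Ha^3\phi_2^2\Big).
\end{equation}
The amplified sector is thus a second copy of the damped one, and the doubled CK Lagrangian has the nonlinear extension
\begin{equation}
L_{CK}=a^3\big[\tfrac12\dot\phi_1^2-U_1(\phi_1)\big]-a^3\big[\tfrac12\dot\phi_2^2-U_2(\phi_2)\big].
\label{LCK}
\end{equation}
The natural choice $U_1=U_2=V$ is made in later sections. If $V$ is a polynomial of degree at most two, the change of variables
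\begin{equation}
\phi=\tfrac12(\phi_1+\phi_2),\qquad \eta=\phi_1-\phi_2
\label{linearmap}
\end{equation}
then identifies Eqs.~\eqref{LB} and \eqref{LCK} up to the total derivative. This is the map of Ref.~\cite{KP}, with its free normalization constant set to $1/2$.

\subsection{Instantaneous Canonical Transformations}

The preceding map depends on the background only through $a$ and $H$ at the same instant. More generally, set $v=a^3$ and consider a smooth family $\Phi(\,\cdot\,;t,v,\dot v,\dots,v^{(\ell)})$ of symplectic diffeomorphisms of $\R^4$, with $\ell$ finite. The family is called \emph{instantaneous} if it carries doubled CK solutions to Bateman solutions on every smooth background. It may be nonlinear and may mix coordinates with momenta, and $U_1,U_2$ are left arbitrary.

After total derivatives are dropped, both Hamiltonians have the form $v^{-1}T+vW$, with
\begin{equation}
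T_{CK}=\tfrac12(\pi_1^2-\pi_2^2),\quad W_{CK}=U_1(\phi_1)-U_2(\phi_2),\qquad
T_B=\pi_\phi\pi_\eta,\quad W_B=\eta V'(\phi).
\end{equation}
Let $Y_F$ be the Hamiltonian vector field of $F$. The chain rule gives
\begin{equation}
\partial_t\Phi+\sum_{j=0}^{\ell}v^{(j+1)}\frac{\partial\Phi}{\partial v^{(j)}}
+D\Phi\,\big(v^{-1}Y_{T_{CK}}+vY_{W_{CK}}\big)=\big(v^{-1}Y_{T_B}+vY_{W_B}\big)\circ\Phi .
\end{equation}
The derivatives of $v$ at one instant can be chosen freely. Since $v^{(\ell+1)}$ occurs in only one term, $\Phi$ is independent of $v^{(\ell)}$. Repetition of this step removes all dependence on the background. The functions $1$, $v^{-1}$, and $v$ are linearly independent, so $\partial_t\Phi=0$ and, up to additive constants,
\begin{equation}
T_B\circ\Phi=T_{CK},\qquad W_B\circ\Phi=W_{CK}.
\label{TW}
\end{equation}

The critical set of each kinetic function is the plane of zero momentum. Hence $\Phi(q,0)=(f(q),0)$ for a diffeomorphism $f$ of $\R^2$. Because $\Phi$ is symplectic, the new momenta are $(Df)^{-\mathsf T}\pi+O(|\pi|^2)$. The first relation in Eq.~\eqref{TW}, at second order in $\pi$, shows that $f$ is an isometry from $d\phi_1^2-d\phi_2^2$ to $2\,d\phi\,d\eta$. An isometry between constant metrics is affine. By the second relation, the Hessians of $W_{CK}$ and $W_B$, each with one index raised, are then similar matrices at corresponding points:
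\begin{equation}
\begin{pmatrix}U_1''&0\\0&U_2''\end{pmatrix}\sim\begin{pmatrix}V''(\phi)&0\\ \eta V'''(\phi)&V''(\phi)\end{pmatrix}.
\end{equation}
The right-hand matrix is diagonalizable only if $\eta V'''(\phi)=0$. Together with Eq.~\eqref{linearmap}, this proves that \emph{an instantaneous canonical map exists if and only if $V'''\equiv0$.} A map for an interacting field must therefore use information about how the background evolves.

\section{Bateman and Doubled CK Systems with Dynamical Gravity}
\label{sec:gravity}

\subsection{Caldirola--Kanai Form of the Reduced Action}

Let $V>0$ be smooth on $\R$, with $V''\neq0$ wherever $V'=0$. Define
\begin{equation}
\tau=\ln a,\qquad w=\frac{d\phi}{dt},\qquad z=(\phi,w),\qquad \rho=\tfrac12w^2+V(\phi),
\end{equation}
where $t$ is proper time. With lapse $N$ and an arbitrary time parameter $t'$, the flat FLRW action is
\begin{equation}
S=\int\big(p_\tau\,d\tau+\pi\,d\phi-N\mathcal C\,dt'\big),\qquad
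\mathcal C=-\frac{p_\tau^2}{12a^3}+a^3\rho,\qquad \pi=a^3w .
\end{equation}
The constraint factorizes as
\begin{equation}
N\mathcal C=\nu C,\qquad C=p_\tau+a^3h(z),\qquad h=2\sqrt{3\rho},\qquad \nu=\frac{N(a^3h-p_\tau)}{12a^3}.
\label{factor}
\end{equation}
The expanding branch is $C=0$. On its neighborhood $p_\tau<a^3h$, the replacement of $N$ by $\nu$ is an invertible redefinition of the lapse. Solving $C=0$ leaves the action $\int\Theta$, where
\begin{equation}
\Theta=a^3\big(w\,d\phi-h\,d\tau\big).
\label{Theta}
\end{equation}
This is a CK action with constant damping coefficient $3$. From here on a dot denotes $d/d\tau$. The equations of motion $\dot z=X(z)$ are
\begin{equation}
\dot\phi=h_w=\frac wH,\qquad \dot w=-3w-h_\phi=-3w-\frac{V'}{H},\qquad H=\sqrt{\rho/3}.
\label{X}
\end{equation}
A prescribed de Sitter background is described by the same equations with $H$ constant and $h=\rho/H$. Both cases are treated together unless one is specified. In both, $X$ has divergence $-3$ with respect to $\omega=dw\wedge d\phi$.

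\subsection{Doubled Hamiltonians}

The doubled CK system consists of two copies of Eq.~\eqref{Theta} with opposite signs:
\begin{equation}
\Theta_{CK}=a^3(w_1\,d\phi_1-w_2\,d\phi_2)-H_{CK}\,d\tau,\qquad H_{CK}=a^3\big[h(z_1)-h(z_2)\big].
\end{equation}
The Bateman system follows from the multiplier Lagrangian $p(\dot\phi-h_w)-\chi(\dot w+3w+h_\phi)$. Elimination of $p$ and $w$ gives $-\chi$ times the Klein--Gordon expression, integrated over proper time. This is the multiplier action of Ref.~\cite{KP}, up to sign, with $H$ now fixed by the Friedmann equation. One integration by parts gives
\begin{equation}
\Theta_B=p\,d\phi+w\,d\chi-H_B\,d\tau,\qquad H_B=\frac{pw+\chi V'(\phi)}{H}+3\chi w .
\label{HB}
\end{equation}
The Hamiltonian $H_B$ has no explicit dependence on $\tau$. It is conserved on every trajectory, even though the Hubble parameter varies.

With $(\chi,p)=a^3(\eta,u)$ and $\zeta=(\eta,u)$, both one-forms can be written as $a^3(\vartheta-k\,d\tau)$, where
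\begin{equation}
\begin{aligned}
\vartheta_{CK}&=w_1\,d\phi_1-w_2\,d\phi_2,&\qquad k_{CK}&=h(z_1)-h(z_2),\\
\vartheta_B&=u\,d\phi+w\,d\eta,& k_B&=\eta h_\phi+uh_w .
\end{aligned}
\end{equation}
Set $\sigma=d\vartheta$. The equations of motion are generated by the vector field $Y$ satisfying $\iota_Y\sigma=-3\vartheta-dk$, which gives
\begin{equation}
Y_{CK}=\big(X(z_1),X(z_2)\big),\qquad Y_B=\big(X(z),DX(z)\zeta\big).
\label{Y}
\end{equation}
The physical sectors are $z_1=z_2$ and $\zeta=0$, respectively.

\subsection{Scale-Covariant Transformations}

The rescaling $a\to e^sa$, at fixed $(z_1,z_2)$ and $(z,\zeta)$, multiplies both actions by $e^{3s}$. A transformation commutes with it exactly when it is independent of $\tau$ in these variables. A \emph{scale-covariant canonical map} is accordingly a diffeomorphism $\Phi:(z_1,z_2)\mapsto(z,\zeta)$ such that
\begin{equation}
\Phi^*\sigma_B=\sigma_{CK},\qquad \Phi_*Y_{CK}=Y_B .
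\label{covariant}
\end{equation}
In the canonical variables its time dependence enters only through factors $a^{\pm3}$. It is called global if it maps $\R^4$ onto $\R^4$.

These conditions imply equivalence of the actions. The defining equation for $Y$ gives
\begin{equation}
a^3(\vartheta-k\,d\tau)=-\tfrac13a^3\iota_Y\sigma-\tfrac13d(a^3k),
\end{equation}
and the first term on the right is preserved under Eq.~\eqref{covariant}. Therefore
\begin{equation}
\Theta_{CK}=\Phi^*\Theta_B+dF_1,\qquad
F_1=\tfrac13a^3\big[\eta h_\phi(z)+uh_w(z)-h(z_1)+h(z_2)\big].
\label{F1}
\end{equation}

With dynamical gravity, $\Phi$ cannot be a point transformation. At fixed configuration the CK velocities fill the square $|\dot\phi_i|<\sqrt6$, while $\dot\eta=\eta h_{w\phi}+uh_{ww}$ is unbounded because $h_{ww}=V/(3H^3)>0$. A point transformation acts affinely on velocities and cannot relate these two ranges.

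\section{Affine Coordinates for the Scalar-Field Flow}
\label{sec:affine}

An \emph{affine chart} is a diffeomorphism $\Psi:\R^2\to\R^2$ that preserves $\omega$ and carries $X$ to a vector field $X_0(Z)=AZ+b$ with constant $A$ and $b$. Such a chart is constructed below for three classes of potentials.

\subsection{General Properties of the Flow}
\label{sec:general}

Equation~\eqref{X} gives $\dot\rho=-3w^2$, so $-6\rho\le\dot\rho\le0$. On a bounded time interval, $\rho$ is therefore bounded above and away from zero, and $\dot\phi$ is bounded. The flow $\varphi_s$ of $X$ is thus complete.

If $\phi$ is bounded along a forward or backward half-orbit, that half-orbit converges to a zero of $X$. To see this, suppose first that $\rho$ is unbounded on it. Monotonicity gives $\rho\to\infty$, so $|\dot\phi|$ tends to $\sqrt6$ with gravity and to infinity on the prescribed background. Either limit contradicts the boundedness of $\phi$. The half-orbit is therefore bounded, and its limit set is connected and invariant, with $\rho$ constant on it. This forces $w=0$ and then $V'=0$ on the limit set. Since the critical points are isolated, the set is a single point.

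Preservation of $\omega$ can always be arranged at the end. Suppose that a diffeomorphism $\Psi_0$ carries $X$ to $X_0$, where $X_0$ has divergence $-3$, and that $\Psi_0^*\omega=J\omega$ with $J>0$. Equality of the divergences gives $X(J)=0$. Define
\begin{equation}
\Psi=\Psi_0\circ M,\qquad M(z)=\varphi_{s(z)}(z),\qquad s=\tfrac13\ln J .
\label{areafix}
\end{equation}
Since $s$ is constant along orbits, $M$ commutes with the flow and has the inverse $z\mapsto\varphi_{-s(z)}(z)$. Its Jacobian is $e^{-3s}[1+X(s)]=1/J$. Hence $\Psi$ preserves $\omega$ and still carries $X$ to $X_0$. Whenever $J<0$ occurs below, its sign can be changed by the reflection $(x,y)\mapsto(x,-y)$, which commutes with the relevant $X_0$.

\subsection{Critical Points and Resonances}
\label{sec:resonances}

Let a critical point be placed at $\phi=0$, and let $H_*$ be the value of $H$ at $z=0$. The matrix $A=DX(0)$ has characteristic polynomial $\kappa^2+3\kappa+\mu$ and eigenvalues $-\Delta_\pm$, where
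\begin{equation}
\mu=\frac{V''(0)}{H_*^2}\neq0,\qquad \Delta_\pm=\frac32\pm\sqrt{\frac94-\mu}.
\end{equation}
The zero is hyperbolic. Let $x$ and $y$ be eigencoordinates for $-\Delta_-$ and $-\Delta_+$. A monomial $x^iy^j$ with $i+j\ge2$ is resonant in $\dot x$ or $\dot y$ if $i\Delta_-+j\Delta_+$ equals $\Delta_-$ or $\Delta_+$, respectively.

The following standard results are used~\cite{Arnold,Sternberg,Chen}. All nonresonant monomials can be removed by a formal change of coordinates. Two smooth vector fields that are formally conjugate at hyperbolic zeros are smoothly conjugate near those zeros. A local conjugacy to the linear part can be taken tangent to the identity, since its derivative commutes with $A$.

The critical point is called \emph{anomalous} if $X$ is not formally linearizable there. For $\mu\ge9/4$ both eigenvalues have real part $-3/2$, and there are no resonances. For $0<\mu<9/4$ the only possibility is the monomial $x^{n-1}$ in $\dot y$, which is resonant when
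\begin{equation}
\Delta_-=\frac3n,\qquad \mu=\frac{9(n-1)}{n^2},\qquad n=3,4,5,\dots
\label{resmass}
\end{equation}
For $\mu<0$ the resonance conditions read $(i-1)|\Delta_-|=j\Delta_+$ and $i|\Delta_-|=(j-1)\Delta_+$. They require $\Delta_-$ to be rational, and they force $i\ge2$ because $\Delta_+>|\Delta_-|$. Thus, at an anomalous point, $A$ is diagonalizable over $\R$ and every resonant monomial is divisible by $x^2$.

\subsection{Potentials with a Single Minimum}
\label{sec:minimum}

Suppose that $\phi V'>0$ for $\phi\ne0$. No growth condition is imposed, so plateau potentials are included. In the region $|\phi|\ge1$, $H$ has a positive lower bound $H_1$. Consider a maximal interval in $\tau\ge0$ on which $|\phi|>1$ and $\phi w>0$. It begins either at $\tau=0$ or at $|\phi|=1$, since $\phi w$ is decreasing wherever $w=0$ and $\phi\neq0$. On this interval $d|w|/d\tau\le-3|w|$. Outside such intervals, either $|\phi|\le1$ or $|\phi|$ is nonincreasing. It follows that
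\begin{equation}
|\phi(\tau)|\le\max\{1,|\phi(0)|\}+\frac{\sqrt{2\rho(0)}}{3H_1},\qquad \tau\ge0 .
\label{bound}
\end{equation}
Every orbit therefore converges to the origin.

If the minimum is not anomalous, let $\psi$ be a local linearization tangent to the identity. Following Refs.~\cite{LanMezic,KvalheimRevzen}, define
\begin{equation}
\Psi(z)=e^{-sA}\psi\big(\varphi_s(z)\big)
\label{globalize}
\end{equation}
for sufficiently large $s$. The result is independent of $s$, and its smooth inverse is $Z\mapsto\varphi_{-s}(\psi^{-1}(e^{sA}Z))$. Its Jacobian is constant along orbits and equals $1$ at the origin, so it equals $1$ everywhere. Hence $\Psi$ is an affine chart.

For $\mu>2$ one has $2\,\mathrm{Re}\,\Delta_->\mathrm{Re}\,\Delta_+$. The quadratic remainder of $\psi$ then drops out as $s\to\infty$, and
\begin{equation}
\Psi(z)=\lim_{s\to\infty}e^{-sA}\varphi_s(z).
\end{equation}

\subsection{Potentials without Critical Points}
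\label{sec:monotone}

After a reflection of the field, $V'<0$ may be assumed. The vector field points strictly into the quadrant $\phi\ge0$, $w\ge0$ along both open edges. Near the corner, $\dot w>0$ and $\dot\phi\geq 0$, with $\dot\phi>0$ for $w>0$. A small convex rounding of the corner therefore gives a region $\mathcal D$ whose smooth boundary $\gamma(r)$, $r\in\R$, is crossed strictly inward.

Since $X$ has no zero, $\phi$ is unbounded on every half-orbit. If $w\le0$ held for all $\tau\ge0$, then $|w|\le|w(0)|e^{-3\tau}$, while $V(\phi)\ge V(\phi(0))$ would bound $H$ from below. The field would then remain bounded, which is impossible. Thus $w$ becomes positive and stays positive, $\phi\to+\infty$, and the orbit enters $\mathcal D$. No backward half-orbit remains in $\mathcal D$, because it would satisfy $0\le\phi\le\phi(0)$.

Each orbit consequently crosses $\gamma$ exactly once, and $(s,r)\mapsto\varphi_s(\gamma(r))$ is a diffeomorphism of $\R^2$. The coordinates $x=s$ and $y=e^{-3s}r$ satisfy
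\begin{equation}
\dot x=1,\qquad \dot y=-3y .
\end{equation}
Equation~\eqref{areafix} converts them into an affine chart.

\subsection{Potentials with a Single Maximum}
\label{sec:maximum}

Suppose that $\phi V'<0$ for $\phi\neq0$ and that the maximum is not anomalous. Away from the origin,
\begin{equation}
\frac{d}{d\tau}\big(a^3\phi w\big)=\frac{a^3}{H}\big(w^2-\phi V'\big)>0 .
\end{equation}
Let $e_1,\dots,e_4$ be unit vectors along the four open half-axes of the $(\phi,w)$ plane. These half-axes are transversal to $X$, and an orbit meets their union at most once. On an orbit that meets it, $|\phi|$ grows in both time directions away from the crossing, so the orbit does not converge to the origin. On a nonconstant orbit that misses it, $\phi w$ has a fixed sign. The field is then bounded in one time direction, and the orbit converges to the origin in that direction. The plane is therefore the disjoint union of the origin, its separatrices, and four open sets with coordinates $(s,r)\mapsto\varphi_s(re_j)$, where $s\in\R$ and $r>0$.

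The eigenvectors $(1,-H_*\Delta_\pm)$ of $A$ have slopes of opposite signs. Each $e_j$ thus lies in a different open quadrant of the eigencoordinates $(x,y)$. Within each quadrant, the orbits of the linear flow are the level curves of $I=|x|^{\Delta_+}|y|^{|\Delta_-|}$.

Choose a local linearization $\psi$, tangent to the identity, whose image is a box $|x|,|y|<\epsilon$. For small $r$, the curve $\psi(re_j)=re_j+O(r^2)$ lies in the $j$th quadrant, and $I$ has positive derivative along it. Since $(I,|x/y|)$ are coordinates on that quadrant, an initial segment of this curve extends to a smooth curve $\gamma_j(r)$ for which $I\circ\gamma_j$ is a diffeomorphism of $(0,\infty)$. Set
\begin{equation}
\Psi_0\big(\varphi_s(re_j)\big)=e^{sA}\gamma_j(r).
\end{equation}
At the origin and on the separatrices, define $\Psi_0$ by Eq.~\eqref{globalize}, with $s$ large and positive on the stable ones and large and negative on the unstable ones. This gives a bijection of the plane that intertwines the flows and is a local diffeomorphism on the four open sets.

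It remains to check smoothness along the separatrices. A point $Z$ close to the origin and off the $x$ and $y$ axes has small $I$. Hence $Z=e^{sA}\psi(re_j)$ for some $s$ and some small $r$. The connecting orbit segment stays in the box, because $|x|$ and $|y|$ are monotone along it. It follows that $\psi^{-1}(Z)=\varphi_s(re_j)$ and $\Psi_0(\psi^{-1}(Z))=Z$. The last identity holds on the axes by definition. Thus $\Psi_0=\psi$ near the origin, and transport by the flow shows that $\Psi_0$ is a local diffeomorphism along the separatrices. Equation~\eqref{areafix} again gives an affine chart.

\section{Canonical Transformation between the Gravitating Doubled Systems}
\label{sec:map}

\subsection{Construction of the Map}
\label{sec:construction}

Given an affine chart, define $\Phi$ by
\begin{equation}
z=\Psi^{-1}\!\left(\frac{\Psi(z_1)+\Psi(z_2)}{2}\right),\qquad
\zeta=D\Psi(z)^{-1}\big[\Psi(z_1)-\Psi(z_2)\big].
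\label{Phi}
\end{equation}
Its inverse is
\begin{equation}
z_{1,2}=\Psi^{-1}\Big(\Psi(z)\pm\tfrac12D\Psi(z)\zeta\Big),
\label{Phiinv}
\end{equation}
so $\Phi$ is a diffeomorphism of $\R^4$. It sends $(z,z)$ to $(z,0)$ and thus identifies the physical sectors point by point.

To verify Eq.~\eqref{covariant}, write $\Phi=(T\Psi)^{-1}\circ K\circ(\Psi\times\Psi)$, where
\begin{equation}
K(Z_1,Z_2)=\big(\tfrac12(Z_1+Z_2),\,Z_1-Z_2\big),\qquad T\Psi(z,\zeta)=\big(\Psi(z),D\Psi(z)\zeta\big).
\end{equation}
The map $\Psi\times\Psi$ preserves $\sigma_{CK}=\omega_1-\omega_2$. The map $T\Psi$ preserves the one-form $u\,d\phi-\eta\,dw=\omega(\zeta,dz)$ and hence its differential $\sigma_B$. Direct substitution gives $K^*\sigma_B=\sigma_{CK}$. The two outer maps replace $X$ by $X_0$ in Eq.~\eqref{Y}. Finally, the mean of two solutions of $\dot Z=AZ+b$ is a solution, and their difference solves the linearized equation. Both conditions in Eq.~\eqref{covariant} therefore hold, and the boundary function is given by Eq.~\eqref{F1}.

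For a free field on a prescribed de Sitter background, $\Psi$ is the identity and Eq.~\eqref{Phi} reduces to the linear map \eqref{linearmap}. At any minimum whose mass is not of the form \eqref{resmass}, Eq.~\eqref{Phi} is the \emph{only} scale-covariant canonical map with that linear part. Indeed, two such maps differ, in the affine chart, by a diffeomorphism $G$ that is tangent to the identity and commutes with $e^{s\hat A}$, where $\hat A=A\oplus A$. The absence of resonances makes all Taylor coefficients of $G-\mathrm{id}$ vanish. Then $(G-\mathrm{id})(Z)=e^{-s\hat A}(G-\mathrm{id})(e^{s\hat A}Z)$ tends to zero as $s\to\infty$, so $G$ is the identity.

\subsubsection{Exponential Potential}

The chart is elementary for the gravitating field with $V=V_0e^{-\lambda\phi}$ and $0<\lambda<\sqrt6$, whose equations are known to be solvable~\cite{SalopekBond,Russo}. Set $\beta=\lambda/\sqrt6$ and $w=\sqrt{2V}\sinh\theta$. Equation~\eqref{X} becomes $\dot\phi=\sqrt6\tanh\theta$ and $\dot\theta=3(\beta-\tanh\theta)$. The functions
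\begin{equation}
x=\phi+\sqrt{\tfrac23}\,\theta,\qquad
y=\frac{w-\lambda H}{1-\beta^2}=\frac{\sqrt{2V_0}\,e^{-\lambda x/2}}{1-\beta^2}\,e^{\beta\theta}(\sinh\theta-\beta\cosh\theta)
\end{equation}
satisfy $\dot x=\lambda$ and $\dot y=-3y$. At fixed $x$ one finds $\partial y/\partial\theta=\sqrt{2V}\cosh\theta>0$, and $y$ covers $\R$. The same derivative gives $dy\wedge dx=\omega$. Thus $\Psi=(x,y)$ is an affine chart, and the transformation amounts to taking the means and differences of these two functions. The line $y=0$ is the self-consistent power-law solution $a\propto t^{2/\lambda^2}$.

\subsection{Necessity of the Conditions on the Potential}
\label{sec:necessity}

Suppose that a diffeomorphism of $\R^4$ satisfies $\Phi_*Y_{CK}=Y_B$. It is not assumed to be canonical or to identify the physical sectors.

If $V$ has more than one critical point, two adjacent ones have parameters $\mu_1$ and $\mu_2$ of opposite signs. Placing one CK sector at each gives a zero of $Y_{CK}$ with characteristic polynomial
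\begin{equation}
(\kappa^2+3\kappa+\mu_1)(\kappa^2+3\kappa+\mu_2).
\end{equation}
At every zero of $Y_B$ the derivative is block triangular with two equal diagonal blocks, so its characteristic polynomial is $(\kappa^2+3\kappa+\mu)^2$ for some $\mu$. The two polynomials can agree only if $\mu_1=\mu_2$. Hence $V$ has at most one critical point.

Suppose next that there is one critical point and that it is anomalous. Both doubled flows then have a unique zero, so $\Phi(0)=0$. In suitable local coordinates,
\begin{equation}
X(z)=Az+R(z)+O(|z|^{d+1}),
\end{equation}
where $A$ is diagonal and $R\neq0$ is resonant and homogeneous of degree $d\geq2$. Both doubled fields have linear part $\hat A$, and their terms of degree $d$ are
\begin{equation}
R_{CK}=\big(R(z_1),R(z_2)\big),\qquad R_B=\big(R(z),DR(z)\zeta\big).
\end{equation}
The matrix $L=D\Phi(0)$ commutes with $\hat A$. Write $\Phi=G\circ L$, and let $G_d$ be the Taylor term of $G$ of degree $d$. At that degree the conjugacy equation is
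\begin{equation}
DG_d(Z)\hat AZ-\hat AG_d(Z)=R_B-L_*R_{CK}.
\label{homological}
\end{equation}
The operator acting on $G_d$ is diagonal in the monomial basis, and its kernel consists of the resonant terms. The left side of Eq.~\eqref{homological} lies in its range, while the right side lies in its kernel. Both sides therefore vanish, and $L_*R_{CK}=R_B$.

Let $e_x$ be the eigenvector of $A$ along the $x$ axis. Since $R_B$ is affine in $\zeta$, its second derivative in the direction $e=(0,e_x)$ vanishes identically. The vector $L^{-1}e$ is an eigenvector of $\hat A$ with eigenvalue $-\Delta_-$, so it equals $(b_1e_x,b_2e_x)$ with $(b_1,b_2)\neq0$. The second derivative of $R_{CK}$ in this direction is
\begin{equation}
\big(b_1^2\,\partial_x^2R(z_1),\;b_2^2\,\partial_x^2R(z_2)\big).
\end{equation}
It does not vanish identically, because every monomial in $R$ is divisible by $x^2$. This contradiction excludes the anomalous case.

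Section~\ref{sec:affine} and Subsection~\ref{sec:construction} supply the map in every remaining case, and the classification is complete. \emph{For a smooth $V>0$ with nondegenerate critical points, with dynamical gravity or on a prescribed de Sitter background, a global scale-covariant canonical map exists if and only if $V$ has either no critical point or exactly one, which is not anomalous. When this condition fails, the two doubled flows are not even smoothly conjugate.}

A regional equivalence survives when there are several critical points. If $\mathcal B$ is the basin of attraction of a minimum that is not anomalous, Eq.~\eqref{globalize} maps $\mathcal B$ onto $\R^2$. Equation~\eqref{Phi} then gives a scale-covariant canonical map from $\mathcal B\times\mathcal B$ onto $\mathcal B\times\R^2$.

\subsection{Extension to the Gravitational Phase Space}

The scale factor has so far served as a common clock. It can instead be doubled together with its momentum and the lapse. The doubled CK action is then the difference $S_1-S_2$ of two copies of
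\begin{equation}
S=\int\big(p_\tau\,d\tau+\pi\,d\phi-\nu C\,dt'\big).
\end{equation}
The Bateman action assigns a multiplier to each Hamilton equation and to the constraint. Up to a boundary term it is the first variation $\delta S$, with the variations regarded as independent variables. Each system has an eight-dimensional phase space and two constraints.

Let $\varphi^0_s$ be the affine flow of $X_0$, and define
\begin{equation}
(Q,P)=\varphi^0_{-\tau}\big(\Psi(z)\big).
\end{equation}
These functions are constant on solutions. At fixed $\tau$ they satisfy $dP\wedge dQ=a^3\omega$. The forms $dP\wedge dQ$ and $d\Theta$ thus agree at fixed $\tau$, and both are annihilated by $\partial_\tau+X$, so they are equal. Since $p_\tau\,d\tau+\pi\,d\phi=C\,d\tau+\Theta$, the functions $(\tau,C,Q,P)$ are global canonical coordinates on $\R^4$. Up to a boundary term,
\begin{equation}
S=\int\big(C\,d\tau+P\,dQ-\nu C\,dt'\big).
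\end{equation}
This action is quadratic in $\xi=(\tau,C,Q,P,\nu)$. The substitution
\begin{equation}
\xi=\tfrac12(\xi_1+\xi_2),\qquad \delta\xi=\xi_1-\xi_2
\label{unreduced}
\end{equation}
therefore turns $S_1-S_2$ into $\delta S$ identically. It is a global canonical map of the eight-dimensional phase spaces, and it gives
\begin{equation}
\nu_1C_1-\nu_2C_2=\nu\,\delta C+\delta\nu\,C .
\end{equation}
The constraints $C_1=C_2=0$ are carried to $C=\delta C=0$, with no gauge condition imposed.

A rescaling of $a$ acts by $\tau\to\tau+s$, $C\to e^{3s}C$, and $(Q,P)\to\varphi^0_{-s}(Q,P)$, with $\nu$ fixed. This action is affine, so it commutes with Eq.~\eqref{unreduced}. On the constraint surface, the gauge $\tau_1=\tau_2$ corresponds to $\delta\tau=0$, and in that gauge Eq.~\eqref{unreduced} reduces to Eq.~\eqref{Phi}.

\section{Resonant Masses and the Free Massive Field with Backreaction}
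\label{sec:free}

\subsection{Evaluation of the Obstruction at a Minimum}

For a mass of the form \eqref{resmass}, write $\Delta=3/n$. The normal form is
\begin{equation}
\dot x=-\Delta x,\qquad \dot y=-(n-1)\Delta y+c\,x^{n-1},
\label{normalform}
\end{equation}
and the minimum is anomalous exactly when $c\neq0$. A formal curve $y=\sum_{j\ge2}g_jx^j$ is invariant if and only if $(n-1-j)\Delta g_j=c\,\delta_{j,n-1}$ for all $j$. Thus $c=0$ is equivalent to the existence of a formal invariant curve tangent to the $x$ axis.

In the original variables such a curve is $w=g(\phi)$ with $g'(0)=-H_*\Delta$. Since $\iota_X\omega=-3w\,d\phi-dh$, its invariance is expressed by $3g+\frac{d}{d\phi}h(\phi,g)=0$. With gravity $h=6H$, so the Hubble parameter $\mathsf H(\phi)$ on the curve satisfies $g=-2\mathsf H'$. The invariance condition is then equivalent to the Hamilton--Jacobi equation~\cite{SalopekBond}
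\begin{equation}
3\mathsf H^2-2\mathsf H'^2=V,\qquad \mathsf H=H_*+\sum_{j\ge2}c_j\phi^j,\qquad c_2=\tfrac14H_*\Delta .
\end{equation}
Let $V_j=V^{(j)}(0)/j!$. The equation holds through second order, and for $j\ge3$ it gives
\begin{equation}
2H_*(3-j\Delta)\,c_j=\mathcal A_j,\qquad
\mathcal A_j\equiv V_j-3\sum_{\substack{i+l=j\\ i,l\ge2}}c_ic_l+2\sum_{\substack{i+l=j+2\\ i,l\ge3}}il\,c_ic_l .
\label{recursion}
\end{equation}
The factor on the left vanishes only at $j=n$. Hence \emph{the minimum is anomalous if and only if $\mathcal A_n\neq0$}, and this is decided by the derivatives of $V$ through order $n$. At the first two resonances,
\begin{equation}
\mu=2:\quad \mathcal A_3=V_3,\qquad\qquad
\mu=\frac{27}{16}:\quad \mathcal A_4=V_4+\frac{8V_3^2}{H_*^2}-\frac{27}{256}H_*^2 .
\end{equation}
After the continuation $H_*^2\to-1$, these expressions are proportional to the residues of the poles of $\beta_1$ and $\beta_2$ in Eqs.~(4.4) and (4.5) of Ref.~\cite{Henneaux}, at unit anti-de Sitter radius.

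For an anomalous single minimum, the equivalence can be restored at the cost of a logarithm. The argument of Subsection~\ref{sec:minimum}, with $e^{sA}$ replaced by the flow of Eq.~\eqref{normalform}, gives global area-preserving coordinates in which that equation holds exactly. The time-dependent chart
\begin{equation}
\Psi_\tau=\big(x,\;y-c\,x^{n-1}\ln a\big)
\label{logchart}
\end{equation}
preserves area and obeys the linear equations. Its use in Eq.~\eqref{Phi} gives a global time-dependent canonical map. By Subsection~\ref{sec:necessity}, no other smooth choice can remove the dependence on the normalization of $a$.

\subsection{Free Field with a Positive Cosmological Constant}

Let $V=V_0+\tfrac12m^2\phi^2$ with $V_0>0$, so that $\mu=3m^2/V_0$ and $V_j=0$ for $j\ge3$. At a resonant mass, Eq.~\eqref{recursion} shows by induction that $\mathcal A_j=0$ for every odd $j\le n$ and that $c_j=0$ for every odd $j<n$. There is thus no obstruction for odd $n$.

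For even $n$, suppose that $(-1)^{i-1}c_{2i}>0$ for $1\le i<j$, where $4\le2j\le n$. This holds initially because $c_2>0$. Every nonzero term contributed to $\mathcal A_{2j}$ by either sum in Eq.~\eqref{recursion} has the sign $(-1)^{j-1}$, and the first sum contains at least one such term. Hence $(-1)^{j-1}\mathcal A_{2j}>0$. If $2j<n$, then $3-2j\Delta>0$, so $c_{2j}$ has the same sign and the induction continues. At $2j=n$ it gives $\mathcal A_n\neq0$.

\emph{The gravitating free field therefore admits a global scale-covariant canonical map for all $m>0$ and $V_0>0$ except}
\begin{equation}
\frac{m^2}{V_0}=\frac{3(n-1)}{n^2},\qquad n=4,6,8,\dots
\end{equation}
These exceptions are caused entirely by backreaction, since the same field is linear on a prescribed background.

\subsection{Minimum at Zero Energy}

The potential $V=\tfrac12m^2\phi^2$ used in Ref.~\cite{KP} vanishes at its minimum and requires separate treatment. More generally, consider the gravitating field with $V(0)=0$, $V''(0)=m^2>0$, and $\phi V'>0$ for $\phi\ne0$. The origin represents Minkowski space, and the expanding phase space is the punctured plane.

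The completeness argument and the bound \eqref{bound} remain valid. As in Subsection~\ref{sec:general}, no half-orbit can remain in a compact subset of the punctured plane, since $X$ has no zero there. Because $\rho$ is monotone, every orbit tends to the origin in the future and leaves any small disk around it in the past.

Near the origin, $H$ is comparable to $|z|$ and $\dot H=-w^2/(2H)$. The function $E=\rho+\tfrac32H\phi w$ consequently satisfies
\begin{equation}
\dot E=-\tfrac32\big(w^2+m^2\phi^2\big)+O(|z|^3),\qquad z\cdot\nabla E=w^2+m^2\phi^2+O(|z|^3).
\end{equation}
A small level curve of $E$ is thus a smooth loop $\gamma(\theta)$ around the origin, which every orbit crosses transversally and exactly once. The map
\begin{equation}
\varphi_s\big(\gamma(\theta)\big)\mapsto e^{-3s/2}(\cos\theta,\sin\theta)
\end{equation}
is a diffeomorphism of the punctured plane that carries $X$ to $X_0=-\tfrac32Z$. Equation~\eqref{areafix} turns it into an area-preserving map $\Psi$.

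Equations~\eqref{Phi} and \eqref{Phiinv} now define a scale-covariant canonical map between the domains
\begin{equation}
\Psi(z_1)+\Psi(z_2)\neq0\qquad\text{and}\qquad D\Psi(z)\zeta\neq\pm2\Psi(z).
\end{equation}
\emph{The equivalence thus holds for every mass, outside closed invariant surfaces of codimension two that do not meet the physical sectors.} Some exclusion is unavoidable. The doubled CK phase space $(\R^2\setminus\{0\})^2$ has fundamental group $\mathbb Z^2$, whereas the Bateman phase space $(\R^2\setminus\{0\})\times\R^2$ has fundamental group $\mathbb Z$.

\section{Discussion and Conclusions}

The doubled CK system evolves two copies of the field, while the Bateman system evolves one copy together with a linear perturbation of it. For a free field on a prescribed background, the difference of two solutions is itself such a perturbation, which explains the map of Ref.~\cite{KP}. Section~\ref{sec:prescribed} shows that no instantaneous transformation can reproduce this property for an interacting field.

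The Friedmann constraint supplies the missing information about the evolution of the background. With $\ln a$ as time, the gravitating field is a CK system with constant damping, and its Bateman Hamiltonian \eqref{HB} is conserved on all trajectories. Means and differences can then be taken in an affine chart. This gives the global map \eqref{Phi}, the boundary function \eqref{F1}, and the extension \eqref{unreduced} to the gravitational phase space. Among positive potentials with nondegenerate critical points, the only obstructions are a second critical point and a surviving resonant term. In particular, the map exists for every such monotone potential and for every single well whose mass lies outside the sequence \eqref{resmass}.

The resonant obstruction also gives a new meaning to a familiar quantity. The coefficient that produces logarithms in the asymptotic expansion of a scalar field~\cite{Henneaux} decides whether the two variational descriptions are equivalent in a scale-covariant way. When it is nonzero at a single minimum, Eq.~\eqref{logchart} displays the resulting dependence on the normalization of $a$.

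The affine chart is generally obtained from the flow and is not an elementary function. At a maximum with rational $\Delta_-$, the criterion involves infinitely many Taylor coefficients, whereas at a minimum it reduces to the single number $\mathcal A_n$. Degenerate critical points, potentials that take negative values, spatial curvature, inhomogeneous modes, and quantization are not covered by the classification.

\end{document}
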